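\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Linear-Size Hashing Is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct hash functions on $u$-bit keys that are computed by Boolean circuits with $O(u)$ gates and that hash any $n$ keys into $n$ bins with expected maximum load $(1+o(1))\log n/\log\log n$. The load matches a fully random function, and the gate count is optimal up to a constant factor. The best load previously known at this gate count was $n^{\eps}$. Our family also has load $O(\log n/\log\log n)$ except with polynomially small probability, and for $u=O(\log n)$ it matches the best known description length, $O(\log n\log\log n)$ bits.
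\end{abstract}

\section{Introduction}

Jaber, Kumar, and Zuckerman \cite{JKZ} showed that a random matrix over $\F_2$ balances load as well as a random function, up to a constant factor. Their guiding question was how simple a hash family with this property can be. We settle the question when simplicity is measured by the number of Boolean gates needed to evaluate the hash.

\begin{theorem}\label{thm:main}
Let $u\ge\ell$ be integers and $n\coloneqq2^\ell$. There is a distribution $\cH$ on functions $\F_2^u\to\F_2^\ell$, each computed by a circuit with $O(u)$ gates of fan-in two, such that every $S\subseteq\F_2^u$ of cardinality $n$ satisfies
\[\E_{h\sim\cH}\left[\max_{y\in\F_2^\ell}|h^{-1}(y)\cap S|\right]\le(1+o(1))\frac{\log n}{\log\log n}.\]
\end{theorem}

Thus optimal load balancing costs only a constant factor more than reading the key. The proof stores the randomness of $h$ in the wiring of its circuit. We first review the earlier families and their costs.

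\subsection{Motivation}

In a chained hash table, the fullest bin determines the slowest lookup. A fully random function keeps this \emph{max-load} at $(1+o(1))\log n/\log\log n$ \cite{RS}, but is far too large to store. The classical cheap substitutes do not give the same guarantee. A pairwise independent family can have max-load $\Omega(\sqrt n)$ \cite{ADMPT}. The family $((ax+b)\bmod p)\bmod n$ has max-load $\exp(\Omega(\log n/\log\log n))$ on some key sets, by recent work of Bakshi, Conway, Koml\'os, Kuszmaul, and Westover and, independently, Zamir (see \cite{BCKKW}). This leaves a basic question:
\begin{center}\emph{Is optimal max-load inherently more expensive than pairwise independence?}\end{center}

\subsubsection*{Hashing With Few Gates}

Ishai, Kushilevitz, Ostrovsky, and Sahai \cite{IKOS} proved that pairwise independent hashing needs only $O(u)$ gates. The same is true of $t$-wise independent hashing for every constant $t$; see Brehm, Ishai, and Resch \cite{BIR}. This yields expected max-load $O(n^{1/t})$. To our knowledge, no linear-size family was known to have subpolynomial max-load.

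\subsubsection*{The Cost of Optimal Max-Load}

Take $u=\Theta(\ell)$. There are only $2^{O(s\log s)}$ circuits with $s\ge u$ gates. Hence almost all linear maps need $\Omega(\ell^2/\log\ell)$ gates, and every $(\ell/\log\ell)$-wise independent family needs $\Omega(\ell^2/\log^2\ell)$. Simple tabulation \cite{PT} has tables of size $n^{\Omega(1)}$.

The cheapest earlier families use the gradually increasing independence of Celis, Reingold, Segev, and Wieder \cite{CRSW}, which Meka, Reingold, Rothblum, and Rothblum \cite{MRRR} sped up to $O(\log^2\ell)$ word operations. These families have $\Theta(\log\ell)$ levels, and each level multiplies $\Theta(\ell)$-bit field elements. With fast multiplication they take $\ell\polylog\ell$ gates. Even a linear-size multiplier would not make them linear-size.

\subsection{Our Results}

Write $M(S,h)\coloneqq\max_y|h^{-1}(y)\cap S|$. A random function that sends $m$ keys to $n$ bins has expected max-load $\Theta(\opt(m,n))$ \cite{RS}, where
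\[\opt(m,n)\coloneqq\begin{cases}\ell/\log(n\ell/m)&m\le n\ell/2,\\ m/n&m>n\ell/2.\end{cases}\]
We match this for every $m$, with a polynomially small tail.

\begin{theorem}\label{thm:general}
For every constant $c$ there is a constant $C$ such that the following holds for all large $n=2^\ell$, all $u\ge\ell$, and all $m\ge1$. There is a pairwise independent distribution $\cH$ on functions $\F_2^u\to\F_2^\ell$, each computed with $Cu$ gates, such that every $S\subseteq\F_2^u$ of cardinality $m$ satisfies $\E[M(S,h)]\le C\cdot\opt(m,n)$. If $m\le n^c$, then also
\[\Pr_{h\sim\cH}[M(S,h)>C\cdot\opt(m,n)]\le n^{-c}.\]
A single distribution works for all $m\ge n$.
\end{theorem}

The circuit can be sampled in expected time $\operatorname{poly}(u)$. When there are many keys, every bin is close to the mean.

\begin{theorem}\label{thm:two}
For all constants $c,\tau>0$ there is a constant $K$ such that, for large $n$ and $Kn\log n\le m\le n^c$, the distribution of Theorem~\ref{thm:general} satisfies, for every $S$ of cardinality $m$,
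\[\Pr_{h\sim\cH}\left[\forall y\in\F_2^\ell,\ (1-\tau)\frac mn\le|h^{-1}(y)\cap S|\le(1+\tau)\frac mn\right]\ge1-n^{-c}.\]
\end{theorem}

The gate count is optimal for $u\ge4\ell$. A circuit with $u/8$ gates and $\ell$ outputs ignores at least half of its inputs. Let $S$ be the subcube spanned by $\ell$ random coordinates. On average at least $\ell/2$ of them are ignored, so the expected max-load is at least $\sqrt n$ by convexity. Hence every distribution on such circuits has expected max-load at least $\sqrt n$ on some fixed $S$.

\subsubsection*{Comparison with Jaber, Kumar, and Zuckerman}

For $u=\Theta(\ell)$, the linear maps of \cite{JKZ} take $\Theta(\ell^2/\log\ell)$ gates and $\Theta(\ell^2)$ bits. Our functions take $O(\ell)$ gates, and therefore $O(\ell\log\ell)$ bits, which equals the record of \cite{CRSW}. Bshouty \cite{Bsh} obtained the leading constant $1+o(1)$ for linear maps. However, a uniform linear map cannot have the tail of Theorem~\ref{thm:general}: on an $\ell$-dimensional subspace its load is $2^j$ with probability $\Theta(2^{-j^2})$.

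Our result has three limitations.
\begin{itemize}
\item Our functions are nonlinear, and the constants are far too large for practice.
\item The random choices are hardwired into the circuit. A linear-size circuit that reads its seed as an input, as in \cite{IKOS}, would give an explicit family with seed length $O(\log n)$. That problem, from \cite{CRSW}, remains open.
\item We count gates, and do not obtain constant evaluation time on the word RAM.
\end{itemize}

\subsection{Proof Overview}

We follow the outline of \cite{CRSW} and produce the hash value in $O(\log\ell)$ rounds. Keys that agree on the bits produced so far form a \emph{bucket}. When buckets have size about $2^b$, the next round outputs $\Omega(b)$ bits that split every bucket evenly. There can be almost $n$ buckets, so a round must fail on a given bucket with probability $2^{-\Omega(\ell)}$. It therefore needs $\Omega(\ell)$ random bits, and yet the average round can afford only $O(\ell/\log\ell)$ gates. Each gate must carry $\Omega(\log\ell)$ useful random bits, which is the most that counting allows.

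The first obstacle is that such a round cannot even read the key. We give each key a short \emph{name}, which distinguishes it within its bucket, and shorten the names as the buckets shrink. Similar dimension reduction appears in \cite{GKM}. Our tool is a function on $a$ bits with bias $2^{-aR}$ and only $O(aR/\log R)$ gates (Section~\ref{sec:bias}). Since $R$ squares from one renaming to the next, the costs form a geometric series. The same tool splits small buckets (Section~\ref{sec:small}).

The second obstacle is that $R$ is small while the buckets are large. Round $j$ would cost about $\ell/j$ gates, and this sum is superlinear. For these rounds we use a different circuit (Section~\ref{sec:large}). It encodes the name, permutes the wires at random, and takes parities of consecutive groups. We must show that its outputs on $t$ random names have almost full entropy. On these names, each wire carries a vector in $\F_2^t$, and each output is a sum of such vectors. The entropy of a sum grows by $\Omega(\log\ell)$ per summand unless many wires fall into a sparse set with a short description. A potential function shows that this almost never happens. An inner product of two independent copies then turns almost full entropy into an even split.

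\section{Preliminaries}

\subsection{Notation}

Logarithms are base two, $\ell=\log n$, and $n$ is sufficiently large. We write $\odot$ for bitwise AND, $H$ for Shannon entropy, and $\tilde O(x)$ for $x\polylog x$. A random function has \emph{size} $s$ if each function in its support is computed by a circuit with at most $s$ gates of fan-in two.

\begin{definition}
A random function $f:\F_2^a\to\F_2^r$ is \emph{$(k,\delta)$-biased} if, for all $1\le j\le k$, all distinct $z_1,\dots,z_j$, and all nonzero $\xi_1,\dots,\xi_j\in\F_2^r$,
\[\left|\E(-1)^{\sum_i\ip{\xi_i,f(z_i)}}\right|\le\delta.\]
\end{definition}

The property survives deleting output bits and adding a fixed function. By Fourier expansion, $j\le k$ distinct inputs take prescribed values with probability at most $2^{-rj}+\delta$. The same bound holds for the probability that $j\le k/2$ disjoint pairs all collide.

\subsection{Inequalities}

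\begin{fact}[Lindsey's lemma, see \cite{CG}]\label{fact:ip}
If $X,Y\in\F_2^N$ are independent and neither takes any value with probability above $p$, then $|\E(-1)^{\ip{X,Y}}|\le2^{N/2}p$.
\end{fact}

\begin{fact}[see \cite{BR}]\label{fact:moment}
A binomial variable $Y$ with mean $\mu$ satisfies $\E(Y-\mu)^k\le(O(k\mu+k^2))^{k/2}$ for even $k$.
\end{fact}

We also use a discrete Brascamp--Lieb inequality \cite{CDKSY,BCDZ}. Appendix~\ref{app} has a short proof.

\begin{fact}\label{fact:bl}
Let $\pi_1,\dots,\pi_D$ be linear maps on a finite-dimensional $\F_q$-space $V$. If every subspace $U$ satisfies $\E_e\dim(U\cap\ker\pi_e)\le\eta\dim U$, then every random variable $Z\in V$ satisfies $\E_eH(Z\mid\pi_eZ)\le\eta H(Z)$.
\end{fact}

\subsection{Codes and Circuits}

Fix $\lambda\coloneqq10^{-11}$. A \emph{balanced code} is a linear map $E:\F_2^a\to\F_2^N$ with $|\E_{p\in[N]}(-1)^{E(z)_p}|\le\lambda$ for all $z\ne0$.

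\begin{fact}\label{fact:code}
There is a constant $C_0$ such that for all $N\ge C_0a$ there is a balanced code $E:\F_2^a\to\F_2^N$ for which $E$ and its transpose $E^\top$ have size $O(N)$.
\end{fact}

To get this code, take Spielman's code \cite{Spi}, reduce its bias using parities along constant-length expander walks \cite{NN}, then repeat and pad. Reversing the wires of an XOR circuit computes the transpose. All balanced codes below come from Fact~\ref{fact:code}.

\begin{fact}[Johnson bound]\label{fact:johnson}
For a balanced code $E$ and $v\in[-1,1]^N$, at most $1/\lambda$ inputs $z$ satisfy $\E_pv_p(-1)^{E(z)_p}>10^{-5}$.
\end{fact}
\begin{proof}
If there are $L$ such inputs, average their sign vectors. Cauchy--Schwarz gives $10^{-10}\le1/L+\lambda$.
\end{proof}

\begin{fact}[see \cite{HLW}]\label{fact:walk}
There are constants $d_0\ge2$ and $\rho<1$ such that for every square $N$ there is an explicit $d_0$-regular multigraph on $N$ vertices in which a random $r$-vertex walk misses any given set of $N/3$ or more vertices with probability at most $\rho^r$.
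\end{fact}

\begin{fact}[\cite{GK}]\label{fact:design}
Let $\zeta$ generate $\F_q^*$, and let $\sigma D<q$ and $\sigma\le K<q$. For a polynomial $P$ of degree less than $K$ and $0\le e<D$, let $\pi_eP\coloneqq(P(\zeta^{\sigma e+i}))_{0\le i<\sigma}$. Every subspace $U$ of such polynomials with $\dim U\le\sigma$ satisfies
\[\sum_e\dim(U\cap\ker\pi_e)\le\frac{K\dim U}{\sigma-\dim U+1}.\]
\end{fact}

\begin{fact}\label{fact:circuits}
The following size bounds hold.
\begin{enumerate}
\item There is a pairwise independent random function $\F_2^u\to\F_2^a$ of size $O(u+a)$ \cite{IKOS}.
\item Every linear map $\F_2^K\to\F_2^K$ has size $O(K^2/\log K)$ \cite{Lup}.
\item Multiplication and inversion in $\F_{2^\beta}$ have size $\tilde O(\beta)$. Evaluating or interpolating a polynomial of degree less than $N$ at $N$ fixed points of $\F_{2^\beta}$ has size $\tilde O(N\beta)$ \cite{GG,BY}.
\item There are $\F_2$-linear maps $A,B:\F_{2^\beta}\to\F_2^{O(\beta)}$ and $\Gamma$, all of size $\tilde O(\beta)$, with $xy=\Gamma(Ax\odot By)$ for all $x,y$.
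\end{enumerate}
\end{fact}

Appendix~\ref{app} derives the last item from the theorem of Chudnovsky and Chudnovsky \cite{CC}.

\section{Introducing the Hardwired Small-Bias Functions}\label{sec:bias}

The next lemma produces bias $2^{-aR}$ with fewer than $aR$ gates once $R$ is large.

\begin{lemma}\label{lem:bias}
Fix a constant $c$. For all integers $a\ge1$, $R\ge2$, and $k\le R^c$, there is a $(k,2^{-aR})$-biased function $\F_2^a\to\F_2^a$ of size $O(aR/\log R)$.
\end{lemma}

We begin with short inputs. The function is a random parity check of a Goppa code, analyzed in the manner of \cite{AGHP}. We evaluate it by the method of Paterson and Stockmeyer \cite{PS}.

\begin{lemma}\label{lem:short}
Fix a constant $c$. For all integers $R\ge2$ and $1\le\beta\le R^c$, there is a $(2^\beta,2^{-\beta R})$-biased function $\F_2^\beta\to\F_2^\beta$ of size $O(\beta R/\log R)$.
\end{lemma}
\begin{proof}
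Let $q\coloneqq2^\beta$ and $\K\coloneqq\F_{q^{R+2}}$. Choose $\alpha\in\K\setminus\F_q$ and $\gamma\in\K$ uniformly, and for $z\in\F_q$ set
\[f(z)\coloneqq\Tr_{\K/\F_q}\frac{\gamma}{z-\alpha}.\]
A test $\sum_i\ip{\xi_i,f(z_i)}$ equals $\Tr_{\K/\F_2}(\gamma\sum_i\xi_i'/(z_i-\alpha))$ for some nonzero $\xi'_i\in\F_q$. It is unbiased over $\gamma$ unless the inner sum vanishes. That sum is a nonzero rational function of $\alpha$ with fewer than $q$ roots. So the bias is at most $q/(q^{R+2}-q)\le q^{-R}$.

Now fix $\alpha$ and $\gamma$. Summing over conjugates gives $f=P/Q$, where $P,Q\in\F_q[X]$ have degree at most $R+2$ and $Q$ has no root in $\F_q$. Let $K\coloneqq\lceil\sqrt{R+3}\rceil$ and write
\[P(z)=\sum_{i<K}z^{Ki}y_i,\qquad y_i=\sum_{j<K}c_{ij}z^j=\Gamma\Big(\sum_{j<K}Ac_{ij}\odot Bz^j\Big),\]
using Fact~\ref{fact:circuits}(4). The vectors $Ac_{ij}$ are constants. In each of their $O(\beta)$ coordinates, computing the $K$ inner sums amounts to applying one fixed $K\times K$ binary matrix. This takes $O(\beta K^2/\log K)$ gates in total. Treat $Q$ in the same way. What remains is $O(K)$ field operations and $O(K)$ applications of $B$ and $\Gamma$. These take $K\beta\polylog R=O(\beta R/\log R)$ gates.
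\end{proof}

To handle long inputs, we cut them into short blocks. A map \emph{isolates} $z\in T$ if it takes a different value on $z$ than on every other element of $T$. The next lemma uses expander routing in the style of \cite{AEL}. The combination of Facts~\ref{fact:bl} and~\ref{fact:design} comes from \cite{BCDZ}.

\begin{lemma}\label{lem:isolate}
There is a constant $c_1$ such that for all $k\ge2$ and $a\ge k^{c_1}$ there are maps $F_1,\dots,F_W:\F_2^a\to\F_2^\beta$ of total size $a\polylog k$, with $\beta=\tilde O(k)$ and $C_0a\le W\beta\le O(a\log^2k)$, that have the following property. Every nonempty $T\subseteq\F_2^a$ with $|T|\le k$ has an element that is isolated by at least $3W/4$ of the maps.
\end{lemma}
\begin{proof}
Choose $r=\Theta(\log k)$ with $k^2\rho^r\log k\le1/8$ and $d_0^{r-1}\ge16\log k$. Set
\[D\coloneqq rd_0^{r-1},\qquad\eta\coloneqq\frac1{8r\log k},\qquad K\coloneqq\lfloor\eta Dk\rfloor\ge2k,\]
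and let $q$ be the least power of two above $2kD$. Choose $c_1$ so that $K\log q\le k^{c_1}$. Let $N$ be the least square with $NK\log q\ge C_0a$, so that $NK\log q=\Theta(a)$.

Encode the input with a balanced code of length $NK\log q$, and cut the codeword into $N$ chunks. Distinct inputs differ in at least $N/3$ chunks. Read each chunk as a polynomial of degree less than $K$ over $\F_q$, and compute its $D$ symbols $\pi_e$ from Fact~\ref{fact:design}, with $\sigma=2k$.

Identify the chunks with the vertices of the graph in Fact~\ref{fact:walk}. There are $W\coloneqq Nd_0^{r-1}$ walks on $r$ vertices, and together they visit each vertex exactly $D$ times. Assign the $D$ symbols of each chunk to these visits. For a walk $\omega$, let $F_\omega$ output the $r$ symbols assigned to it. Then $\beta=2kr\log q$ and $W\beta=2kDN\log q$, which is at least $C_0a$ and at most $O(a/\eta)$. The size bound follows from Fact~\ref{fact:circuits}(3).

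Let $X$ be uniform on $T$, and let $Z_v$ be its chunk at vertex $v$. The values of $Z_v$ span a space of dimension at most $k$. On that space Fact~\ref{fact:design} gives the hypothesis of Fact~\ref{fact:bl}, so $\E_eH(Z_v\mid\pi_eZ_v)\le\eta\log k$. If $\omega$ visits $v_1,\dots,v_r$ and receives symbols $e_1,\dots,e_r$, then
\[H(X\mid F_\omega(X))\le H(X\mid Z_{v_1},\dots,Z_{v_r})+\sum_{i=1}^rH(Z_{v_i}\mid\pi_{e_i}Z_{v_i}).\]
The first term is at most $\log k$. It vanishes unless some two elements of $T$ agree on all chunks of the walk, which has probability at most $k^2\rho^r$. Hence $\E_\omega H(X\mid F_\omega(X))\le1/8+r\eta\log k=1/4$. Finally, $H(X\mid F_\omega(X))$ is at least the fraction of $T$ that $F_\omega$ fails to isolate. Averaging over $T$ finishes the proof.
\end{proof}

As in \cite{IKOS}, we now hash the blocks independently and compress with the transpose of a code.

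\begin{proof}[Proof of Lemma~\ref{lem:bias}]
We may assume $k=\lceil R^c\rceil\ge2$. If $a<k^{c_1}$, use Lemma~\ref{lem:short}. Otherwise take the maps of Lemma~\ref{lem:isolate} and let $R'\coloneqq2+\lceil5aR/(W\beta)\rceil$. Then $R'=\Omega(R/\log^2R)$, so $\log R'=\Omega(\log R)$ and $\beta\le(R')^{O(1)}$. Let $f_1,\dots,f_W$ be independent functions from Lemma~\ref{lem:short} with parameters $\beta,R'$. Let $G:\F_2^a\to\F_2^{W\beta}$ be a balanced code, and set
\[f(z)\coloneqq G^\top\big(f_1(F_1(z)),\dots,f_W(F_W(z))\big).\]
The size is $a\polylog R+O(W\beta R'/\log R')=O(aR/\log R)$.

Consider a test on $z_1,\dots,z_j$, where $z_1$ is the element given by Lemma~\ref{lem:isolate}. Its bias is a product of $W$ factors, one for each $f_\omega$. The vector $G\xi_1$ is nonzero on at least $0.45W$ blocks, and at least $W/5$ of those isolate $z_1$. Each such block receives a nontrivial test and contributes a factor of at most $2^{-\beta R'}$. So the bias is at most $2^{-W\beta R'/5}\le2^{-aR}$.
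\end{proof}

\section{Warmup: Splitting Small Buckets}\label{sec:small}

Fix $\eps\coloneqq\min(10^{-6},1/C_0)$ from now on. Each round will use the following object.

\begin{definition}
Let $r\coloneqq\lfloor\eps b\rfloor$. A random function $g:\F_2^a\to\F_2^r$ is a \emph{$(b,\delta)$-balancer} if the following holds for every $B\subseteq\F_2^a$ with $|B|\ge2^b$ and every $\phi:B\to\F_2^r$. With probability at least $1-\delta$, the map $g+\phi$ takes each value on $(1\pm2^{-\eps b})|B|/2^r$ elements of $B$.
\end{definition}

\begin{lemma}\label{lem:moment}
Let $t\ge2$ be even. Suppose that for every $B$ with $|B|\ge2^b$ and every $\xi\ne0$,
\begin{equation}\label{eq:moment}
\E_{z_1,\dots,z_t\sim B}\left|\E_g(-1)^{\sum_i\ip{\xi,g(z_i)}}\right|\le2^{-4\eps bt},
\end{equation}
where the $z_i$ are independent and uniform. Then $g$ is a $(b,2^{-\eps bt})$-balancer.
\end{lemma}
\begin{proof}
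Let $Y_\xi\coloneqq\E_{z\sim B}(-1)^{\ip{\xi,g(z)+\phi(z)}}$. Expanding the power shows that $\E_gY_\xi^t\le2^{-4\eps bt}$. By Markov's inequality and a union bound, $|Y_\xi|\le2^{-2\eps b}$ for all $\xi\ne0$, except with probability $2^{r-2\eps bt}\le2^{-\eps bt}$. Fourier inversion then gives relative error at most $2^{r-2\eps b}\le2^{-\eps b}$.
\end{proof}

When names are short, a small-bias function is already cheap enough.

\begin{lemma}\label{lem:small}
Fix a constant $c\ge1$. If $3\log\ell\le b\le a\le\ell^{0.9}$, there is a $(b,n^{-c})$-balancer on $\F_2^a$ of size $O(\ell/\log\ell)$.
\end{lemma}
\begin{proof}
Let $t$ be the least even integer with $\eps bt\ge c\ell$, and let $R\coloneqq\lceil bt/a\rceil$. Then $R\ge\ell^{0.1}$, $aR=O(\ell)$, and $t\le\ell^{3/2}\le2^{b/2}$. Lemma~\ref{lem:bias} gives a $(t,2^{-bt})$-biased function of size $O(\ell/\log\ell)$. Let $g$ be its first $\lfloor\eps b\rfloor$ bits.

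The inner expectation in \eqref{eq:moment} is at most $2^{-bt}$ in absolute value, unless the $z_i$ can be matched into equal pairs. That event has probability at most $(t/|B|)^{t/2}\le2^{-bt/4}$. So Lemma~\ref{lem:moment} applies.
\end{proof}

\section{Splitting Large Buckets With Random Wiring}\label{sec:large}

This section proves the counterpart of Lemma~\ref{lem:small} for long names.

\begin{lemma}\label{lem:large}
Fix a constant $c$. If $\ell^{3/4}\le b\le a=O(\ell)$, there is a $(b,n^{-c})$-balancer on $\F_2^a$ of size $O(a+\ell/\log\ell)$.
\end{lemma}

For a large constant $C_1$ depending on $c$, set
\[d\coloneqq3000+\left\lceil\frac{C_0a+C_1\ell/\log\ell}{b}\right\rceil,\qquad s\coloneqq bd,\qquad L\coloneqq\lfloor b^{1/8}\rfloor,\qquad t\coloneqq2\left\lfloor\frac{d\log L}{20}\right\rfloor.\]
Then $s=O(a+\ell/\log\ell)$, and
\begin{equation}\label{eq:params}
d\le\sqrt b,\qquad t\ge200\log L,\qquad t/d\to\infty,\qquad\eps bt\ge c\ell.
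\end{equation}

Let $E:\F_2^a\to\F_2^s$ be a balanced code. A \emph{random wiring} $f:\F_2^a\to\F_2^b$ places the $s$ positions of $E(z)$ in a $b\times d$ array by a uniformly random bijection, and outputs the parity of each row. The balancer is
\[g(z)\coloneqq G^\top\big(f_1(z)\odot f_2(z)\big),\]
where $f_1,f_2$ are independent random wirings and $G:\F_2^{\lfloor\eps b\rfloor}\to\F_2^b$ is a balanced code. Its size is $O(s)$.

For a tuple $T=(z_1,\dots,z_t)$, the \emph{pattern} of position $p\in[s]$ is $(E(z_1)_p,\dots,E(z_t)_p)\in\F_2^t$. We view $f(T)\coloneqq(f(z_1),\dots,f(z_t))$ as a $b\times t$ matrix. Its $i$th row is the sum of the patterns placed in row $i$ of the array.

\subsection{Patterns Avoid Sparse Sets}

Fix $B$ with $|B|\ge2^b$, and let $T$ consist of $t$ independent uniform elements of $B$.

\begin{claim}\label{clm:avoid}
Let $A\subseteq\F_2^t$ have density $\alpha$, where $0<\alpha\le2^{-t/100}$. The probability that $s/100$ or more positions have their pattern in $A$ is at most $2^t(2^{-b}/\lambda)^{t/10^5}$.
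\end{claim}
\begin{proof}
Reveal $z_1,\dots,z_t$ in order. Among the vectors that agree with the pattern of $p$ in the first $i$ coordinates, let $\alpha_{p,i}$ be the fraction lying in $A$. Define the potential
\[\Phi_i\coloneqq\E_{p\in[s]}\ln(1+\alpha_{p,i}/\alpha).\]
We have $\alpha_{p,i}=\alpha_{p,i-1}+\delta_p(-1)^{E(z_i)_p}$, where $\delta_p$ is determined by $z_1,\dots,z_{i-1}$ and $|\delta_p|\le\alpha_{p,i-1}$. By concavity,
\[\Phi_i-\Phi_{i-1}\le\E_p\left[\frac{\delta_p}{\alpha+\alpha_{p,i-1}}(-1)^{E(z_i)_p}\right]\le1.\]
Call step $i$ a \emph{jump} if $\Phi_i-\Phi_{i-1}>10^{-5}$. The coefficients above lie in $[-1,1]$ and do not depend on $z_i$. By Fact~\ref{fact:johnson}, a step is a jump with probability at most $2^{-b}/\lambda$, whatever the history.

The potential starts at $\ln2$. If $s/100$ patterns lie in $A$, it ends at $\Phi_t\ge\frac1{100}\ln(1/\alpha)\ge6t/10^5$. As $t$ is large, this requires at least $t/10^5$ jumps. A union bound over the set of jumps proves the claim.
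\end{proof}

We apply the claim to the sets that can stop a sum from gaining entropy. Let $\theta\coloneqq2^{-0.98t}$. Given between $0$ and $d/4$ lists, each of $L$ vectors in $\F_2^t$, let $Y$ be the sum of one uniform entry from each list, chosen independently. Let $Y'$ be an independent copy, and let $\gamma\coloneqq\Pr[Y=Y']$ be the \emph{collision probability}. If $\gamma\ge\theta$, then for each $v\in\F_2^t$ we call the set
\[\{x\in\F_2^t:\Pr[Y+Y'=v+x]\ge\gamma/L\}\]
an \emph{obstruction}. Call $T$ \emph{typical} if every union of at most $L$ obstructions contains the patterns of fewer than $s/100$ positions.

An obstruction has at most $L/\theta$ elements. By \eqref{eq:params}, such a union has density at most $L^22^{-0.02t}\le2^{-t/100}$. There are at most $2^{tdL}$ obstructions, and so at most $2^{tdL^2}\le2^{tb^{3/4}}$ nonempty unions. Claim~\ref{clm:avoid} gives
\begin{equation}\label{eq:typical}
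\Pr[T\text{ is not typical}]\le2^{tb^{3/4}+t}(2^{-b}/\lambda)^{t/10^5}\le2^{-5\eps bt}.
\end{equation}

\subsection{Typical Tuples Have Almost Full Entropy}

\begin{claim}\label{clm:entropy}
If $T$ is typical and $f$ is a random wiring, then $f(T)$ takes each value with probability at most $2^{-0.95bt}$.
\end{claim}
\begin{proof}
While some obstruction contains the patterns of more than $s/L$ unmarked positions, mark those positions. This stops within $L$ steps, so fewer than $s/100$ positions are marked. Let $\nu$ be the law of the pattern of a uniform unmarked position. Every obstruction has $\nu$-measure at most $2/L$.

We first study sums of independent samples from $\nu$. Let $j\coloneqq\lfloor d/4\rfloor$. Draw $j$ lists, each of $L$ independent samples from $\nu$. Let $Y_i$ and $\gamma_i$ be the sum and the collision probability defined by the first $i$ lists. By Cauchy--Schwarz, $\Pr[Y_i+Y_i'=x]\le\gamma_i$ for all $x$, and hence $\gamma_{i+1}\le\gamma_i$. If $\gamma_i\ge\theta$, averaging over the next list gives
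\[\E[\gamma_{i+1}]\le\frac{\gamma_i}L+\E_{v,x\sim\nu}\Pr[Y_i+Y_i'=v+x]\le\frac{\gamma_i}L+\frac2L\gamma_i+\frac{\gamma_i}L=\frac{4\gamma_i}L.\]
The three terms account for choosing the same entry twice, for $x$ inside the obstruction defined by $v$, and for $x$ outside it. It follows that
\[\E[\gamma_j]\le\theta+(4/L)^j\le\theta+2^{-t}\le2\theta.\]
The law of a sum of $j$ independent samples from $\nu$ is the average, over the lists, of the law of $Y_j$. By convexity its collision probability is at most $2\theta$. By Cauchy--Schwarz again, a sum of $2j$ or more samples takes each value with probability at most $2\theta$.

Now condition on where the marked positions are placed. At least $0.98b$ rows still have $d/2\ge2j$ or more empty cells. The $s'$ unmarked positions fill the empty cells by a uniform bijection. Any event is at most $(s')^{s'}/s'!\le e^s$ times as likely under this bijection as it is when the cells receive independent uniform unmarked positions. In the latter experiment the rows are independent. So each value of $f(T)$ has probability at most
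\[e^s(2\theta)^{0.98b}=2^{-0.9604bt+O(bd)}\le2^{-0.95bt},\]
because $t/d\to\infty$.
\end{proof}

\subsection{From Entropy to an Even Split}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Fix $\xi\ne0$ and let $I$ be the support of $G\xi$, so that $|I|\ge b/3$. The bit $\sum_i\ip{\xi,g(z_i)}$ is the inner product of the matrices $f_1(T)$ and $f_2(T)$, restricted to the rows in $I$. For typical $T$, Claim~\ref{clm:entropy} shows that each restriction takes each value with probability at most $2^{-0.95bt+(b-|I|)t}$. By Fact~\ref{fact:ip}, the bias of the bit is at most
\[2^{0.05bt-|I|t/2}\le2^{-bt/10}.\]
Together with \eqref{eq:typical}, this gives \eqref{eq:moment}. Lemma~\ref{lem:moment} and the bound $\eps bt\ge c\ell$ complete the proof.
\end{proof}

\section{Optimal Max-Load}

\subsection{The Hash Family}

Fix an integer constant $c\ge2$. The family has an integer parameter $w$, with either $w=0$ or $\log\ell\le w\le\ell$. It is designed for sets with
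\begin{equation}\label{eq:size}
2^{-w}n\le|S|\le2^{-w}n\ell^2.
\end{equation}
Only $w=0$ is needed when $m\ge n$. Define
\[b^*\coloneqq\max(w,4\eps^{-1}\log\ell),\qquad b_0\coloneqq\ell-w-1,\qquad b_{j+1}\coloneqq b_j-\lfloor\eps b_j\rfloor.\]
Let $J$ be the first index with $b_J<b^*$. The $b_j$ decrease geometrically, so $J=O(\log\ell)$. The possible name lengths are $a_i\coloneqq\lceil2(c+4)\ell/R_i\rceil$, where $R_i\coloneqq2^{2^i}$. They satisfy $a_i^2=O(\ell a_{i+1})$.

All random functions below are independent. The initial name of a key $x$ is its image under a pairwise independent function $\F_2^u\to\F_2^{a_0}$. For $j=0,\dots,J-1$, round $j$ has two steps.
\begin{enumerate}
\item \emph{Rename.} While the current name length $a_i$ satisfies $a_i>\ell^{0.9}$ and $a_{i+1}\ge10b_j$, replace the name by its image under a $(2k_i,2^{-k_ia_{i+1}})$-biased function $\F_2^{a_i}\to\F_2^{a_{i+1}}$. Here $k_i\coloneqq\lceil2(c+3)\ell/a_{i+1}\rceil$.
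\item \emph{Split.} Apply a $(b_j,n^{-c-3})$-balancer to the name, and output the resulting $b_j-b_{j+1}$ bits.
\end{enumerate}
After these rounds, $r\coloneqq\ell-(b_0-b_J)=w+1+b_J\le3b^*$ bits remain. Let $k$ be the least even integer that is at least $6(c+3)\ell/\max(w,1)$. The last $r$ bits come from a $(k,2^{-3kb^*})$-biased function $f$ of the final name.

The value $h(x)$ is the $\ell$-bit output plus $\phi(x)$, where $\phi:\F_2^u\to\F_2^\ell$ is pairwise independent. This makes $h$ pairwise independent. The analysis holds for every fixed $\phi$.

\begin{lemma}\label{lem:size}
The function $h$ has size $O(u)$.
\end{lemma}
\begin{proof}
The two pairwise independent functions have size $O(u)$. For renaming $i$, note that $k_ia_{i+1}=O(\ell)$ and $k_i=O(R_i^2)$. Lemma~\ref{lem:bias} with $R=\Theta(R_i)$ gives size $O(\ell/2^i)$. These sizes sum to $O(\ell)$.

At the split in round $j$, the name length $a$ is at least $b_j$. Since renaming has stopped, either $a\le\ell^{0.9}$ or $a=O(\sqrt{\ell b_j})$. In particular, $a\le\ell^{0.9}$ whenever $b_j<\ell^{3/4}$. So Lemma~\ref{lem:small} or Lemma~\ref{lem:large} supplies the balancer, with size $O(\sqrt{\ell b_j}+\ell/\log\ell)$. These sizes also sum to $O(\ell)$.

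Let $a$ now be the final name length. It is at least $\min(\ell,10b^*)\ge r$. Moreover, $a\le\ell^{0.9}$ or $a=O(\sqrt{\ell b^*})$. This holds because $b_{J-1}\le2b^*$ if $J>0$, and $b^*=\Omega(\ell)$ if $J=0$. We obtain $f$ from Lemma~\ref{lem:bias} with $R\coloneqq1+\lceil3kb^*/a\rceil$.
\begin{itemize}
\item If $w=0$, then $k=O(\ell)$, $aR=O(\ell\log\ell)$, and $R\ge\ell^{0.1}$.
\item If $w\ge\log\ell$, then $k=\Theta(\ell/b^*)$, $aR=O(\ell)$, and $R=\Omega(\min(\ell^{0.1},\sqrt k))$.
\end{itemize}
In both cases $k\le R^{O(1)}$, and the size is $O(\ell)$.
\end{proof}

\subsection{Tracking the Buckets}

The analysis discards a few keys at each renaming. At any time, a \emph{bucket} is the set of undiscarded keys of $S$ on which the bits of $h$ determined so far take a given value.

\begin{lemma}\label{lem:buckets}
Suppose $S$ satisfies \eqref{eq:size}. With probability at least $1-n^{-c}/2$ over the choices other than $f$, keys can be discarded so that the following hold after round $J-1$.
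\begin{enumerate}
\item Each of the $2^{\ell-r}$ buckets has $(1\pm\ell^{-2})2^r|S|/n$ keys, and their names are distinct.
\item For every $f$, each bin receives $O(\min(\ell^{0.2},\ell/b^*))$ discarded keys.
\end{enumerate}
\end{lemma}
\begin{proof}
The initial names are distinct except with probability $|S|^22^{-a_0}\le n^{-c-1}$. We maintain that names are distinct within each bucket, and that buckets in round $j$ have size $(1\pm\ell^{-2})|S|2^{b_j-b_0}$. By \eqref{eq:size} and $2^{b_j}\ge\ell^4$, this size lies between $2^{b_j}$ and $2^{2b_j}$.

Consider renaming $i$ and a bucket $B$. Since $|B|\le2^{a_{i+1}/5}$, the probability that $k_i$ disjoint pairs in $B$ collide is at most
\[|B|^{2k_i}\cdot2\cdot2^{-k_ia_{i+1}}\le2n^{-c-3}.\]
If this does not happen, discard a maximal collection of disjoint colliding pairs. This removes $O(\ell/a_{i+1})$ keys and leaves distinct names. The renaming condition implies $a_{i+1}\ge10b^*$ and $a_{i+1}=\Omega(\ell^{0.8})$. At each renaming, a bin can receive discarded keys from only one bucket. Summing over the geometrically decreasing $a_i$ gives the second item.

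At a split, the names in a bucket are distinct, so $\phi$ is a function of the name there. Except with probability $n^{-c-3}$, the bucket splits with relative error at most $2^{-\eps b_j}\le\ell^{-4}$.

Each of the $O(\log\ell)$ steps therefore adds relative error at most $\ell^{-3}$, which preserves the invariant. A union bound over the steps and over at most $n$ buckets per step finishes the proof.
\end{proof}

\subsection{Bounding the Load}

Condition on an outcome as in Lemma~\ref{lem:buckets}. Fix a bin, and let $B$ be the bucket given by its first $\ell-r$ bits. Let $X$ count the keys of $B$ that land in the bin, and let $\mu\coloneqq|B|/2^r=(1\pm\ell^{-2})|S|/n$. Since $r\le3b^*$, every integer $1\le j\le k$ satisfies
\begin{equation}\label{eq:tail}
\Pr_f[X\ge j]\le\binom{|B|}j\left(2^{-rj}+2^{-3kb^*}\right)\le2\left(\frac{e\mu}j\right)^j\le2\left(\frac{3|S|}{nj}\right)^j.
\end{equation}

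\begin{proof}[Proof of Theorem~\ref{thm:general}]
We run the construction with an integer $c\ge2$ that is at least twice the constant in the statement.

\medskip\noindent\textbf{Case 1: $m\le n/\ell$.} Choose $w$ with $2^{-w}n\le m<2^{1-w}n$. Then $w\ge\log\ell$ and $\opt(m,n)=\Theta(\ell/w)$. By \eqref{eq:tail}, $\Pr[X\ge k]\le2\cdot2^{-wk}\le2n^{-c-3}$. Both $k$ and the number of discarded keys in the bin are $O(\ell/w)$.

\medskip\noindent\textbf{Case 2: $n/\ell<m\le2n\ell$.} Take $w=0$. If $m<n$, enlarge $S$ to $n$ keys, which changes $\opt$ by at most a constant factor. Let $j\coloneqq\lceil2(c+3)\opt(m,n)\rceil\le k$ and $x\coloneqq n\ell/m$. If $x\ge2$, then
\[\frac{3m}{nj}\le\frac{3\log x}{10x}\le x^{-1/2}\qquad\text{and}\qquad j\ge\frac{2(c+3)\ell}{\log x}.\]
If $x<2$, then $3m/(nj)\le1/2$ and $j\ge(c+3)\ell$. Either way, \eqref{eq:tail} gives $\Pr[X\ge j]\le2n^{-c-3}$. The $O(\ell^{0.2})$ discarded keys are negligible.

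\medskip In these two cases, a union bound over the bins gives $M(S,h)=O(\opt(m,n))$ except with probability $n^{-c}$. The exceptional event adds at most $mn^{-c}=o(1)$ to the expectation.

\medskip\noindent\textbf{Case 3: $m>2n\ell$.} Take $w=0$ and partition $S$ into parts of size between $n\ell$ and $2n\ell$. The max-load is at most the sum of the max-loads of the parts. Apply Case 2 to each part, using linearity for the expectation and a union bound for the tail.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $w=0$ and $c=2$. Fix $\eta>0$ and let $j\coloneqq\lceil(1+\eta)\ell/\log\ell\rceil$. For $|S|=n$, the right side of \eqref{eq:tail} is $n^{-1-\eta+o(1)}$. So $M(S,h)\le j+O(\ell^{0.2})$ except with probability $n^{-\eta+o(1)}+n^{-2}$. By Case 2 above, $M(S,h)=O(\ell)$ except with probability $n^{-2}$. Since $M(S,h)\le n$ always, $\E[M(S,h)]\le j+O(\ell^{0.2})$. The family does not depend on $\eta$, so the theorem follows.
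\end{proof}

\section{Two-Sided Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Here $w=0$ and $k=\Theta(\ell)$. As in Case 3, it suffices to treat $Kn\ell\le|S|\le2Kn\ell$. Such a set satisfies \eqref{eq:size} for large $n$. Define $B$, $X$, and $\mu$ as above. Since $r\le b^*+1$, we have $|B|\le2^{2b^*}$.

Expand $(X-\mu)^k$ into $|B|^k$ products of centered indicators. Each product depends on at most $k$ values of $f$, and its Fourier coefficients have absolute sum at most one. Its expectation is thus within $2^{-3kb^*}$ of the value for a fully random $f$. These errors sum to at most one, so Fact~\ref{fact:moment} gives
\[\E(X-\mu)^k\le(O(k\mu+k^2))^{k/2}.\]
By Markov's inequality, $|X-\mu|=O(\sqrt{k\mu}+k)=O(\sqrt K\ell)$ except with probability $2^{-k}\le n^{-c-3}$. The implied constant does not depend on $K$. Discarded keys add $O(\ell^{0.2})$, and $|\mu-|S|/n|\le1$. For large $K$, the total deviation is at most $\tau K\ell\le\tau|S|/n$. A union bound over the bins completes the proof.
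\end{proof}

\begin{thebibliography}{MRRR14}

\bibitem[ADM+99]{ADMPT} N.~Alon, M.~Dietzfelbinger, P.~B. Miltersen, E.~Petrank, and G.~Tardos. Linear hash functions. \emph{J. ACM}, 46(5), 1999.

\bibitem[AEL95]{AEL} N.~Alon, J.~Edmonds, and M.~Luby. Linear time erasure codes with nearly optimal recovery. In \emph{FOCS}, 1995.

\bibitem[AGHP92]{AGHP} N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta. Simple constructions of almost $k$-wise independent random variables. \emph{Random Structures \& Algorithms}, 3(3), 1992.

\bibitem[BCDZ25]{BCDZ} J.~Brakensiek, Y.~Chen, M.~Dhar, and Z.~Zhang. Combinatorial bounds for list recovery via discrete Brascamp--Lieb inequalities. arXiv:2510.13775, 2025.

\bibitem[BCK+26]{BCKKW} A.~Bakshi, A.~Conway, H.~Koml\'os, W.~Kuszmaul, and A.~Westover. Lower bounds for linear hashing via arithmetic Kakeya. arXiv:2608.24866, 2026.

\bibitem[BIR26]{BIR} M.~Brehm, Y.~Ishai, and N.~Resch. Fast bounded-independence functions and their duals. arXiv:2606.07009, 2026.

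\bibitem[BR94]{BR} M.~Bellare and J.~Rompel. Randomness-efficient oblivious sampling. In \emph{FOCS}, 1994.

\bibitem[Bsh26]{Bsh} N.~H. Bshouty. A note on second-order expected maximum-load bounds for binary linear hashing. arXiv:2605.18335, 2026.

\bibitem[BY19]{BY} D.~J. Bernstein and B.-Y. Yang. Fast constant-time gcd computation and modular inversion. \emph{IACR TCHES}, 2019(3).

\bibitem[CC88]{CC} D.~V. Chudnovsky and G.~V. Chudnovsky. Algebraic complexities and algebraic curves over finite fields. \emph{J. Complexity}, 4(4), 1988.

\bibitem[CDK+13]{CDKSY} M.~Christ, J.~Demmel, N.~Knight, T.~Scanlon, and K.~Yelick. Communication lower bounds and optimal algorithms for programs that reference arrays, Part 1. arXiv:1308.0068, 2013.

\bibitem[CG88]{CG} B.~Chor and O.~Goldreich. Unbiased bits from sources of weak randomness and probabilistic communication complexity. \emph{SIAM J. Comput.}, 17(2), 1988.

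\bibitem[CRSW13]{CRSW} L.~E. Celis, O.~Reingold, G.~Segev, and U.~Wieder. Balls and bins: Smaller hash families and faster evaluation. \emph{SIAM J. Comput.}, 42(3), 2013.

\bibitem[GG13]{GG} J.~von~zur Gathen and J.~Gerhard. \emph{Modern Computer Algebra}. Cambridge University Press, third edition, 2013.

\bibitem[GK16]{GK} V.~Guruswami and S.~Kopparty. Explicit subspace designs. \emph{Combinatorica}, 36(2), 2016.

\bibitem[GKM18]{GKM} P.~Gopalan, D.~M. Kane, and R.~Meka. Pseudorandomness via the discrete Fourier transform. \emph{SIAM J. Comput.}, 47(6), 2018.

\bibitem[GN14]{GN} Y.~Geng and C.~Nair. The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages. \emph{IEEE Trans. Inform. Theory}, 60(4), 2014.

\bibitem[HLW06]{HLW} S.~Hoory, N.~Linial, and A.~Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 43(4), 2006.

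\bibitem[IKOS08]{IKOS} Y.~Ishai, E.~Kushilevitz, R.~Ostrovsky, and A.~Sahai. Cryptography with constant computational overhead. In \emph{STOC}, 2008.

\bibitem[JKZ25]{JKZ} M.~Jaber, V.~M. Kumar, and D.~Zuckerman. Linear hashing is optimal. In \emph{STOC}, 2025. arXiv:2505.14061.

\bibitem[Lup56]{Lup} O.~B. Lupanov. On rectifier and contact-rectifier circuits. \emph{Dokl. Akad. Nauk SSSR}, 111, 1956.

\bibitem[MRRR14]{MRRR} R.~Meka, O.~Reingold, G.~N. Rothblum, and R.~D. Rothblum. Fast pseudorandomness for independence and load balancing. In \emph{ICALP}, 2014.

\bibitem[NN93]{NN} J.~Naor and M.~Naor. Small-bias probability spaces: Efficient constructions and applications. \emph{SIAM J. Comput.}, 22(4), 1993.

\bibitem[PS73]{PS} M.~S. Paterson and L.~J. Stockmeyer. On the number of nonscalar multiplications necessary to evaluate polynomials. \emph{SIAM J. Comput.}, 2(1), 1973.

\bibitem[PT12]{PT} M.~P\u{a}tra\c{s}cu and M.~Thorup. The power of simple tabulation hashing. \emph{J. ACM}, 59(3), 2012.

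\bibitem[RS98]{RS} M.~Raab and A.~Steger. ``Balls into bins'': A simple and tight analysis. In \emph{RANDOM}, 1998.

\bibitem[Spi96]{Spi} D.~A. Spielman. Linear-time encodable and decodable error-correcting codes. \emph{IEEE Trans. Inform. Theory}, 42(6), 1996.

\end{thebibliography}

\appendix
\section{Deferred Proofs}\label{app}

\subsection{Proof of Fact~\ref{fact:bl}: Subspaces Are Extremal}

We use a doubling argument in the style of \cite{GN}. Let $\Psi(Z)\coloneqq\E_eH(\pi_eZ)-(1-\eta)H(Z)$. We must show that $\Psi\ge0$. By compactness, we can choose a minimizer $Z$ of $\Psi$ that has the largest entropy among all minimizers.

Let $Z'$ be an independent copy, let $\kappa\in\F_q^*$, and set $Y\coloneqq Z+\kappa Z'$. Then $2H(Z)=H(Y)+H(Z\mid Y)$, and
\[2H(\pi_eZ)=H(\pi_eY)+H(\pi_eZ\mid\pi_eY)\ge H(\pi_eY)+H(\pi_eZ\mid Y).\]
Hence $2\Psi(Z)\ge\Psi(Y)+\E_y\Psi(Z\mid Y=y)\ge\Psi(Y)+\Psi(Z)$, so $Y$ is also a minimizer. It follows that $H(Y)\le H(Z)=H(Y\mid Z')$, which means that $Y$ is independent of $Z'$. Thus the law of $Z$ is invariant under translation by $\kappa(z-z')$, for all $\kappa$ and all $z,z'$ in its support. So $Z$ is uniform on a coset of a subspace, and there $\Psi(Z)\ge0$ is the hypothesis. \qed

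\subsection{Proof of Fact~\ref{fact:circuits}(4): Multiplication With Few Products}

The theorem of Chudnovsky and Chudnovsky \cite{CC} gives, for every $e$, an identity $xy=\Gamma_0(A_0x\odot B_0y)$ on $\F_{2^e}$ with $\F_2$-linear maps and $O(e)$ bit products. These maps trivially have size $O(e^2)$.

View elements of $\F_{2^\beta}$ as binary polynomials in $X$ of degree less than $\beta$. Let $e\coloneqq\lceil\log\beta\rceil+1$ and $N\coloneqq\lceil\beta/e\rceil$. Rewrite each factor as a polynomial of degree less than $N$ in $Y=X^e$, whose coefficients have degree less than $e$ in $X$. Regard the coefficients as elements of $\F_{2^{2e}}$. No reduction occurs when two of them are multiplied, so it suffices to multiply the two polynomials over $\F_{2^{2e}}$.

Evaluate both at $2N-1$ points, and multiply the values using the identity above. Then interpolate, substitute $Y=X^e$, and reduce modulo the polynomial defining $\F_{2^\beta}$. This uses $O(Ne)=O(\beta)$ bit products. All other steps are $\F_2$-linear and have size $\tilde O(\beta)$.

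To construct the maps in polynomial time, apply the same reduction once more. The innermost field then has $O(\log\log\beta)$ bits, and exhaustive search finds the identity. \qed

\end{document}
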